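\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Disorder Chaos in Spin Glasses without Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Kim and Sen \cite{CKS} proved site disorder chaos for even short-range spin glasses under a volume growth condition on the underlying hypergraph. We remove this condition. Our first bound holds on every hypergraph with independent symmetric couplings. It involves an effective degree, which stays bounded in many fully connected models, and a term for odd hyperedges that cannot be dropped. We then show that the Edwards-Anderson model is chaotic on every sequence of regular graphs, whatever the degree, the symmetric coupling law and the temperature, zero included. The rate is polynomial for vertex-transitive models under the continuous perturbation, but not in general. We also settle the open problem of \cite{CKS} on the L\'evy model, for all $\alpha\in(0,2)$, both perturbations and all temperatures, and prove that diluted models with subcritical pair interactions are chaotic under perturbations of any size much larger than $1/N$.
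\end{abstract}

\section{Introduction and Main Results}

A spin glass is chaotic in disorder if a slight change of its couplings reorganizes its typical configurations. The phenomenon was predicted in \cite{BM,FH}. In the absence of an external field it is usually expressed by saying that samples from the original and the perturbed systems have a site overlap close to zero.

For the Edwards-Anderson (EA) model this was proved by Chatterjee \cite{Ch23}. He observed that every term in the Hermite expansion of the correlation of two spins involves a path between them, so that distant spins have a correlation of high degree. Chen, Kim and Sen \cite{CKS} extended the argument to even hypergraphs of polynomial or exponential growth and to diluted models. Their bounds rest on graph distance and give nothing when the diameter is bounded. They treated the fully connected L\'evy model by a separate interpolation, which requires a stable index $\alpha>1$, positive temperature and the continuous perturbation.

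In this paper we show that the low-degree part of the correlations is small even when short paths are plentiful. We use three arguments. The first explores the couplings one at a time and charges each according to its strength. The second shows that low-degree correlations must pass through a small set of vertices, and that such a set carries little information about the Gibbs sample. The third replaces the information bound by symmetry.

\subsection{Mixed $p$-spin Model on a Hypergraph}

Let $G=([N],E)$ be a hypergraph. Each $e\in E$ has a vertex set $V(e)$ with $2\le |V(e)|\le\Delta\le N$, and repeated hyperedges are allowed. We call $G$ \emph{even} if every $|V(e)|$ is even, and we write $d$ for the hypergraph distance. Let $(J_e)_{e\in E}$ be independent symmetric random variables, not necessarily identically distributed. Set
\[
H_J(\sigma)=\sum_{e\in E}J_e\sigma_e,\qquad \sigma_e=\prod_{v\in V(e)}\sigma_v,\qquad \sigma\in\{\pm1\}^N.
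\]
The Gibbs measure $G_\beta$ is proportional to $e^{\beta H_J}$ and has average $\la\cdot\ra$. At $\beta=\infty$ it is uniform on the maximizers of $H_J$. We may write $J_e=\rho_e(g_e)$, with $\rho_e$ odd and $(g_e)$ i.i.d.\ standard Gaussian.

\begin{definition}
Let $g'$ be an independent copy of $g$. The \emph{continuous perturbation} is $J_e(t)=\rho_e(e^{-t}g_e+\sqrt{1-e^{-2t}}g_e')$. The \emph{discrete perturbation} replaces each $J_e$ by $\rho_e(g'_e)$, independently with probability $1-e^{-t}$. More generally, $J(t)$ is a \emph{$t$-perturbation} if the pairs $(J_e,J_e(t))$ are independent, $J_e(t)$ has the law of $J_e$, and
\begin{equation}\label{eq:maxcorr}
|\E f(J_e)f'(J_e(t))|\le e^{-t}\|f(J_e)\|_2\|f'(J_e)\|_2\quad\text{for all centered }f,f'.
\end{equation}
\end{definition}

The continuous and discrete perturbations are those of \cite{CKS}, and both are $t$-perturbations. Given the couplings, we sample $\sigma$ and $\tau$ independently from the Gibbs measures of $J$ and $J(t)$. We denote this average by $\la\cdot\ra_t$ and put $R=N^{-1}\sum_i\sigma_i\tau_i$.

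Two quantities enter the first result. The \emph{effective degree} is
\[
\Lambda(\beta)=\max_v\Lambda_v(\beta),\qquad \Lambda_v(\beta)=\sum_{e:\,v\in V(e)}\E\tanh^2(\beta J_e),
\]
where the summand is $\p(J_e\ne0)$ if $\beta=\infty$. Next, for $A\subseteq E$ let $\partial A$ be the set of vertices that lie in an odd number of hyperedges of $A$. Define
\[
\ell_i=\min\{|A|:\partial A=\{i\}\},\qquad m_t=\frac1N\sum_{i}e^{-t\ell_i},
\]
with $\min\emptyset=\infty$. If $G$ is even, then every $|\partial A|$ is even, so $m_t=0$.

\begin{theorem}\label{thm:main}
Let $\beta\in[0,\infty]$, $t>0$ and $t_0=\log(6+22\Delta\Lambda(\beta))$. For every hypergraph and every $t$-perturbation,
\[
\E\la R^2\ra_t\le\min\Bigl\{\Bigl(\frac\Delta N\Bigr)^{\min(1,t/t_0)},\ \frac1{N^2}\sum_{i,j}e^{-td(i,j)}\Bigr\}+m_t^2 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For even $G$, the second entry of the minimum gives \cite[Theorem 1.3]{CKS}. The first entry uses no geometry. It yields a polynomial rate at every $\beta<\infty$ for the Sherrington-Kirkpatrick (SK) model with any symmetric disorder of finite variance. It does the same for couplings $g_{xy}|x-y|^{-s}$ on a box of $\mathbb Z^n$ with $2s>n$.
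\item For the continuous and discrete perturbations, $\E\la R^2\ra_t\ge1/N$ by \eqref{eq:hermite} below. So the order $1/N$ obtained for even $G$ and $t\ge t_0$ is optimal. For small $t$, the exponent must in general be of order $t$. Indeed, the complete binary tree with $\pm1$ couplings, $\beta=\infty$ and the discrete perturbation has $\E\la R^2\ra_t\ge N^{-3t}$.
\item Open Problem 2 of \cite{CKS} concerns couplings that evolve by a stationary Langevin diffusion. If the invariant density is even and the diffusion has spectral gap $\gamma$, then its value at time $t$ is a $\gamma t$-perturbation. Our results for general perturbations therefore apply.
\end{enumerate}
\end{remark}

Open Problem 1 of \cite{CKS} asks about $3$-uniform hypergraphs. For these the overlap need not vanish. Take disjoint copies of the four triples on four vertices, with $\pm1$ couplings, $\beta=\infty$ and the discrete perturbation. In each copy $\sigma_1=J_{123}J_{124}J_{134}$, so $\E\la R\ra_t=e^{-3t}=m_t$. The next statement shows that $m_t$ is the only obstruction in bounded degree.

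\begin{proposition}\label{prop:odd}
Fix $\Delta$, $t>0$, $\beta\in(0,\infty]$ and an odd function $\rho$ such that $\rho(g_e)$ has unbounded support. Consider hypergraphs of uniformly bounded degree with $N\to\infty$ and $J_e=\rho(g_e)$, under the continuous or the discrete perturbation. Then $\E\la R^2\ra_t\to0$ if and only if $m_t\to0$.
\end{proposition}

At zero temperature, $\Lambda$ is the maximal expected number of nonzero couplings at a vertex, so Theorem \ref{thm:main} does not cover dense graphs. The next two results put no bound on $\Lambda$. We say that a model on a simple graph is \emph{$\kappa$-balanced}, for $\kappa\ge1$, if
\begin{equation}\label{eq:balanced}
\max_v\Lambda_v(b)\le\kappa\bigl(1+\min_v\Lambda_v(b)\bigr)\quad\text{for all }b\ge0.
\end{equation}
A regular graph of any degree with i.i.d.\ couplings is $1$-balanced.

\begin{theorem}\label{thm:regular}
There is a constant $C$, depending only on $\kappa$, such that for every $\kappa$-balanced model with $N\ge3$, every $\beta\in[0,\infty]$, every $t>0$ and every $t$-perturbation,
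\[
\E\la R^2\ra_t\le(\log N)^{-t/7}+Ce^{-\sqrt{\log N}/3}.
\]
\end{theorem}

A model is \emph{transitive} if the automorphisms of $G$ that preserve the labels $(\rho_e)$ act transitively on $[N]$.

\begin{theorem}\label{thm:transitive}
There is a constant $C$, depending only on $\Delta$, such that for every transitive model on an even hypergraph, every $\beta\in[0,\infty]$ and every $t>0$, the continuous perturbation satisfies
\[
\E\la R^2\ra_t\le N^{-t/10}+CN^{-1/8}.
\]
\end{theorem}

\begin{remark}\label{rem:lower}
In both examples below we take $\pm1$ couplings, $\beta=\infty$ and the discrete perturbation. Then $\E\la\sigma_i\sigma_j\tau_i\tau_j\ra_t$ is always nonnegative. It equals $e^{-td(i,j)}$ if $i$ and $j$ are joined by a path of bridges, because ground states satisfy every bridge.
\begin{enumerate}
\item Condition \eqref{eq:balanced} cannot be omitted, since a star has $\E\la R^2\ra_t\ge e^{-2t}$.
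\item No polynomial rate holds over all regular graphs. Let $D\ge3$ be odd, and take the tree of depth $h=\lceil\log D\rceil$ whose internal vertices have degree $D$. For each leaf, take a new copy of $K_{D+1}$, delete a matching of $(D-1)/2$ edges, and join the leaf to their endpoints. The resulting graph is $D$-regular, and the tree contains at least $N/(D+2)$ of its vertices. Since $\log N\ge h\log(D-1)$,
\[
\E\la R^2\ra_t\ge(D+2)^{-2}e^{-2th}\ge\exp\bigl(-C(1+t)\sqrt{\log N}\bigr).
\]
\end{enumerate}
\end{remark}

\subsection{Diluted Mixed $p$-spin Model}

Fix $\alpha_2,\dots,\alpha_\Delta\ge0$. Each $p$-subset of $[N]$ is a hyperedge independently with probability $\alpha_pN/\binom Np$. Given the hypergraph, the couplings are independent and symmetric. Only the couplings are perturbed.

\begin{theorem}\label{thm:diluted}
Let $\gamma=2\alpha_2$. There are $C,c>0$, depending only on $(\alpha_p)$, such that for every $\beta\in[0,\infty]$, every $t>0$ and every $t$-perturbation,
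\[
\E\la R^2\ra_t\le
\begin{cases}
C/N+e^{-ctN},&\gamma<1,\\
C(1+t^{-5})/N,&\gamma=1,\\
C\bigl(1+\min(|t-\log\gamma|^{-1},\log N)\bigr)N^{-\min(1,\,t/\log\gamma)},&\gamma>1.
\end{cases}
\]
\end{theorem}

\begin{remark}
The bound of \cite[Theorem 1.5]{CKS} is $CN^{-t/(t+2\log\lambda)}$, where $\lambda=\sum_pp(p-1)\alpha_p\ge\gamma$ is assumed to exceed $1$. It gives chaos for $t\gg1/\log N$. Our exponent is larger in every case. If $\gamma<1$, which includes all pure models with $p\ge3$ at any connectivity, we obtain chaos for $t\gg1/N$. This range is optimal for the discrete perturbation, in the sense that for $t\ll1/N$ no coupling is changed with high probability.
\end{remark}

\subsection{L\'evy Model}

Let $0<\alpha<2$, and let $X$ be symmetric with $\p(|X|>x)$ regularly varying of index $-\alpha$. Put $a_N=\inf\{x>0:\p(|X|>x)\le1/N\}$, and take $N\ge3$ large enough that $a_N>0$. For i.i.d.\ copies $X_{ij}$ of $X$, the Hamiltonian is $a_N^{-1}\sum_{i,j}X_{ij}\sigma_i\sigma_j$. The perturbations act on the $X_{ij}$.

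\begin{theorem}\label{thm:levy}
Let $t>0$.
\begin{enumerate}
\item There is a constant $C$, depending only on the law of $X$, such that for $\beta<\infty$ and every $t$-perturbation,
\[
\E\la R^2\ra_t\le(2/N)^{\min(1,t/t_1)},\qquad t_1=\log\bigl(C(1+\beta^2)\bigr).
\]
\item For all $\beta\in[0,\infty]$, the bound of Theorem \ref{thm:regular} holds for every $t$-perturbation, and the bound of Theorem \ref{thm:transitive} holds for the continuous one. The constants are absolute.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.7 of \cite{CKS} covers $1<\alpha<2$, $\beta<\infty$ and the continuous perturbation, with an exponent below $2/\alpha-1$. Theorem \ref{thm:levy} solves their Open Problem 3, which asks for the discrete perturbation and for $\alpha\le1$. It also includes zero temperature and reaches the optimal exponent $1$ for $t\ge t_1$.
\end{remark}

\subsection{Related Results}

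Disorder chaos in the Gaussian SK and mixed $p$-spin models was established in \cite{Ch09,Chen,CHL,Eldan}. In that setting the Parisi formula gives exponential tail bounds, which we do not recover. Diluted models of large connectivity were treated in \cite{CP}.

The gauge identity in Lemma \ref{lem:gauge} comes from \cite{Ch23,CKS}, and the passage from large to small $t$ by H\"older's inequality comes from \cite{Ch14}. Averaging one symmetric coupling at a time is a known way to bound spin glass susceptibilities at high temperature; see \cite{FZ} and, recently, \cite{Pei}. In Section \ref{sec:main} we apply it to test functions, so that the noise takes the place of high temperature. The outcome resembles the information-percolation bounds of \cite{AB,PW}, which assume conditionally independent observations. Section \ref{sec:regular} uses color-coding \cite{AYZ} and the iteration of the noncommutative Khintchine inequality from \cite{HP,BLNvH}.

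\subsection{Open Problems}
\begin{enumerate}
\item What is the optimal rate over all regular graphs? There is a gap between Theorem \ref{thm:regular} and Remark \ref{rem:lower}.
\item Is $\E\la R^2\ra_t=O(1/N)$ for every fixed $t>0$ in the L\'evy model, and in the diluted model with $\gamma>1$?
\item If $m_t$ does not vanish, must $R$ concentrate around its mean?
\item On boxes of side $L$ in $\mathbb Z^n$, we do not improve the range $t\gg1/L$ of \cite{Ch23}. Is it optimal for $n\ge2$?
\end{enumerate}

\section{Preliminaries}

As $\beta\to\infty$ the Gibbs measures converge pointwise, and $\Lambda(\beta)\le\Lambda(\infty)$. It therefore suffices to prove all upper bounds for $\beta<\infty$. With $\phi_{ij}(J)=\la\sigma_i\sigma_j\ra$, we have
\begin{equation}\label{eq:R}
\E\la R^2\ra_t=\frac1{N^2}\sum_{i,j}\E\,\phi_{ij}(J)\phi_{ij}(J(t)).
\end{equation}

\subsection{Orthogonal Expansions}

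Let $\phi$ be a bounded function of $J$, and let $\E_e$ denote integration over $J_e$. The Efron--Stein decomposition is the orthogonal sum
\[
\phi=\sum_{S\subseteq E}\phi^S,\qquad\phi^S=\prod_{e\in S}(1-\E_e)\prod_{e\notin S}\E_e\,\phi .
\]
Write $J_e=\xi_ew_e$, where $w_e=|J_e|$ and the $\xi_e$ are i.i.d.\ uniform signs independent of $w$. For fixed $w$ we also have the Walsh expansion $\phi=\sum_{A\subseteq E}\hat\phi(A)\xi_A$, where $\xi_A=\prod_{e\in A}\xi_e$ and $\hat\phi(A)$ depends on $w$.

\begin{lemma}\label{lem:spectral}
For every $t$-perturbation,
\[
|\E\,\phi(J)\phi(J(t))|\le\sum_Se^{-t|S|}\|\phi^S\|_2^2\le\sum_Ae^{-t|A|}\E\hat\phi(A)^2 .
\]
Moreover, $\phi^S=0$ unless $S$ contains a set $A$ with $\hat\phi(A)\not\equiv0$.
\end{lemma}

\begin{proof}
Conditional expectation of functions of $J(t)$ given $J$ is a tensor product of operators. Each factor fixes constants and, by \eqref{eq:maxcorr}, maps centered functions to centered functions with norm at most $e^{-t}$. Hence, for any $\phi$ and $\psi$,
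\begin{equation}\label{eq:tensor}
|\E\,\phi(J)\psi(J(t))|\le\sum_Se^{-t|S|}\|\phi^S\|_2\|\psi^S\|_2 .
\end{equation}
This gives the first inequality. The function $f_A=\hat\phi(A)\xi_A$ is odd in $J_e$ for $e\in A$ and even in the other couplings. The projections preserve these parities, and $\E_ef_A=0$ for $e\in A$. Thus $\|\phi^S\|_2^2=\sum_{A\subseteq S}\|f_A^S\|_2^2$, which proves the remaining claims.
\end{proof}

Let $h_n(g)$, $n\in\mathbb Z_+^E$, be the orthonormal Hermite basis, and put $\tilde\phi(n)=\E\phi h_n$. Write $|n|=\sum_en_e$ and $E(n)=\{e:n_e>0\}$. For the continuous and the discrete perturbation, respectively, we have the standard formulas (see \cite[Lemma 2.1]{CKS})
\begin{equation}\label{eq:hermite}
\E\,\phi(J)\phi(J(t))=\sum_ne^{-t|n|}\tilde\phi(n)^2\quad\text{and}\quad\E\,\phi(J)\phi(J(t))=\sum_ne^{-t|E(n)|}\tilde\phi(n)^2 .
\end{equation}

\subsection{Gauge Symmetry}

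\begin{lemma}\label{lem:gauge}
If $i\ne j$, then $\hat\phi_{ij}(A)=0$ unless $\partial A=\{i,j\}$. Likewise, $\tilde\phi_{ij}(n)=0$ unless $\partial\{e:n_e\text{ odd}\}=\{i,j\}$.
\end{lemma}

\begin{proof}
Let $a\in\{\pm1\}^N$ and $a_e=\prod_{v\in V(e)}a_v$. Replacing each $\xi_e$ by $a_e\xi_e$ preserves the law of $\xi$. It multiplies $\phi_{ij}$ by $a_ia_j$ and $\xi_A$ by $\prod_{v\in\partial A}a_v$. A nonzero coefficient forces these two factors to agree for all $a$. The same argument applies to $g$ and $h_n$.
\end{proof}

Suppose $\partial A=\{i,j\}$ and $A$ does not connect $i$ to $j$. Then the component of $i$ in $A$ has boundary $\{i\}$, and the rest of $A$ has boundary $\{j\}$. Hence
\begin{equation}\label{eq:dichotomy}
\partial A=\{i,j\}\quad\Longrightarrow\quad A\text{ connects $i$ to $j$, or }|A|\ge\ell_i+\ell_j .
\end{equation}

\subsection{Moment Inequalities}

We write $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$ and $\|\cdot\|_{S_r}$ for the operator, Frobenius and Schatten norms. Let $B$ be a matrix whose entries are polynomials of degree at most $k$ in independent signs, or in independent Gaussians. Hypercontractivity \cite{Janson,OD} and Minkowski's inequality give
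\begin{equation}\label{eq:hyper}
(\E\|B\|_F^r)^{1/r}\le(r-1)^{k/2}(\E\|B\|_F^2)^{1/2},\qquad r\ge2 .
\end{equation}
The noncommutative Khintchine inequality \cite{Buchholz} states that for deterministic real matrices $B_1,\dots,B_n$ of the same size and every integer $q\ge1$,
\begin{equation}\label{eq:nck}
\E\Bigl\|\sum_a\xi_aB_a\Bigr\|_{S_{2q}}^{2q}\le(2q)^q\max\bigl(\|B^{\rm hor}\|_{S_{2q}}^{2q},\|B^{\rm ver}\|_{S_{2q}}^{2q}\bigr),
\end{equation}
where $B^{\rm hor}$ and $B^{\rm ver}$ are the horizontal and vertical concatenations of the $B_a$.

\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:odd}}\label{sec:main}

For $D\subseteq E$ and a deterministic function $h:\{\pm1\}^N\to\mathbb R$, let $\la\cdot\ra_{D,h}$ be the average with weights $\exp(\beta\sum_{e\in D}J_e\sigma_e+h(\sigma))$. For a bounded function $Y(\sigma,J)$, define
\[
\cN(Y)=\sup_{D,h}\E\la Y^2\ra_{D,h}.
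\]
The supremum allows us to absorb into $h$ any coupling on which $Y$ does not depend. Put $u_e=\tanh(\beta|J_e|)$ and $\lambda_e=\E u_e^2$.

\begin{lemma}\label{lem:edge}
Let $e\in E$, $Y_0=\E_eY$ and $Y_1=Y-Y_0$. For every $\theta>0$,
\[
\cN(Y)\le(1+\theta\lambda_e)\,\cN(Y_0)+(1+4/\theta)\,\cN(Y_1).
\]
\end{lemma}

\begin{proof}
Fix $D$ and $h$, and expand the square. It suffices to prove
\begin{equation}\label{eq:cross}
\E\la Y_0Y_1\ra_{D,h}\le2\sqrt{\lambda_e\,\cN(Y_0)\,\cN(Y_1)} ,
\end{equation}
because twice the right side is at most $\theta\lambda_e\cN(Y_0)+4\cN(Y_1)/\theta$. Let $D'=D\setminus\{e\}$. Since $\E_eY_1=0$, we have $\E\la Y_0Y_1\ra_{D',h}=0$. The density $f$ of $\la\cdot\ra_{D,h}$ with respect to $\la\cdot\ra_{D',h}$ satisfies $|\log f|\le2\beta|J_e|$, and so $|f-1|\le u_e(f+1)$. Therefore
\[
\E\la Y_0Y_1\ra_{D,h}\le\E\bigl[u_e\la|Y_0Y_1|\ra_{D,h}\bigr]+\E\bigl[u_e\la|Y_0Y_1|\ra_{D',h}\bigr].
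\]
Let $D''$ be either $D$ or $D'$. Condition on $J_e$, and absorb $\beta J_e\sigma_e$ into $h$ if $e\in D''$. As $Y_0$ does not depend on $J_e$, this gives $\E[u_e^2\la Y_0^2\ra_{D'',h}]\le\lambda_e\cN(Y_0)$. The Cauchy--Schwarz inequality now yields \eqref{eq:cross}.
\end{proof}

Let $V_i(S)$ be the vertex set of the component of $i$ in $([N],S)$, and define
\[
\chi_i(t)=\sum_S\sum_{j\in V_i(S)}e^{-t|S|}\|\phi_{ij}^S\|_2^2 .
\]

\begin{lemma}\label{lem:chi}
If $t\ge t_0$, then $\chi_i(t)\le\Delta$ for every $i$.
\end{lemma}

\begin{proof}
We may assume $\Lambda=\Lambda(\beta)>0$, since otherwise $\chi_i(t)=1$. For disjoint $A,B\subseteq E$, let
\[
Y^{A,B}=\sum_{S\supseteq A,\ S\cap B=\emptyset}\ \sum_{j\in V_i(S)}e^{-t|S|}\sigma_j\phi^S_{ij}(J),
\]
and let $\chi^{A,B}$ be the part of $\chi_i(t)$ coming from the same sets $S$. With $Y=Y^{\emptyset,\emptyset}$, orthogonality gives
\begin{equation}\label{eq:dual}
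\chi_i(t)=\E\la\sigma_iY\ra\le\cN(Y)^{1/2}.
\end{equation}

We explore the component of $i$, starting from $A=B=\emptyset$. If some $e\notin A\cup B$ meets $V_i(A)$, choose one such $e$. Split $Y^{A,B}$ into $\E_eY^{A,B}=Y^{A,B\cup\{e\}}$ and $Y^{A\cup\{e\},B}$, and apply Lemma \ref{lem:edge} with $\theta=1/(\Delta\Lambda)$. Continue in both branches until no such $e$ exists.

Each $S$ is compatible with exactly one terminal pair $(A,B)$, and then $V_i(S)=V_i(A)$. Every hyperedge of $B$ meets $V_i(A)$, so $\sum_{e\in B}\lambda_e\le\Lambda|V_i(A)|$. It follows that
\[
\cN(Y)\le\sum_{(A,B)\text{ terminal}}e^{|V_i(A)|/\Delta}(1+4\Delta\Lambda)^{|A|}\,\cN(Y^{A,B}).
\]
For a terminal pair, only the spins in $V_i(A)$ appear in $Y^{A,B}$. Cauchy--Schwarz over these spins removes the dependence on $\sigma$, and orthogonality then gives
\[
\cN(Y^{A,B})\le|V_i(A)|\,e^{-t|A|}\chi^{A,B}.
\]
If $A=\emptyset$, the resulting coefficient of $\chi^{A,B}$ is $e^{1/\Delta}\le\Delta$. If $|A|=m\ge1$, then $|V_i(A)|\le\Delta m$, and the coefficient is at most
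\[
\Delta m\bigl(e^{1-t_0}(1+4\Delta\Lambda)\bigr)^m\le\Delta m2^{-m}\le\Delta .
\]
Hence $\cN(Y)\le\Delta\chi_i(t)$, and \eqref{eq:dual} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:spectral} and \ref{lem:gauge} and \eqref{eq:dichotomy}, if $\phi^S_{ij}\ne0$ and $j\notin V_i(S)$, then $|S|\ge\ell_i+\ell_j$. Since $\|\phi_{ij}\|_2\le1$, \eqref{eq:R} gives
\[
\E\la R^2\ra_t\le\frac1{N^2}\sum_i\chi_i(t)+m_t^2 .
\]
If $j\in V_i(S)$, then $|S|\ge d(i,j)$, so $\chi_i(t)\le\sum_je^{-td(i,j)}$. For $t\ge t_0$, Lemma \ref{lem:chi} gives $\chi_i(t)/N\le\Delta/N$. For $t<t_0$, H\"older's inequality and $\chi_i(0)\le N$ give $\chi_i(t)/N\le(\chi_i(t_0)/N)^{t/t_0}\le(\Delta/N)^{t/t_0}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:odd}]
Sufficiency follows from Theorem \ref{thm:main}. Suppose that $m_t\not\to0$. Along a subsequence, a positive fraction of the vertices then have $\ell_i\le k$ for some fixed $k$. By \eqref{eq:hermite}, $\E\la\sigma_i\tau_i\ra_t\ge0$ for all $i$. So it is enough to bound this quantity from below, uniformly over $i$ with $\ell_i\le k$.

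Let $A$ be a smallest set with $\partial A=\{i\}$, and let $W$ be the set of vertices it covers. No nonempty subset of $A$ has empty boundary. Hence some choice of the spins in $W$ satisfies $\sigma_e=\xi_e$ for all $e\in A$. The number of other hyperedges meeting $W$ is bounded, so for a fixed large $y$ the sum of their $|J_e|$ is at most $y$ with probability at least $7/8$. Suppose that this holds and that $|J_e|\ge x$ for all $e\in A$. The Gibbs probability that $\sigma_e\ne\xi_e$ for some $e\in A$ is then at most $2^{\Delta k}e^{-2\beta(x-y)}$, which is below $1/8$ for a fixed large $x$. Since $\sigma_i=\prod_{e\in A}\sigma_e$, the function $T=\prod_{e\in A}\xi_e\mathbf 1_{\{|J_e|\ge x\}}$ satisfies
\[
\E[\la\sigma_i\ra T]\ge c:=\tfrac12\p(|J_e|\ge x)^k>0 .
\]
Up to relabeling of the variables, there are only $k$ possible functions $T$. So for a fixed $r$, $T$ is within $c/2$ in $L^2$ of its Hermite projection to degrees at most $r$. The corresponding projection of $\la\sigma_i\ra$ thus has norm at least $c/2$, and \eqref{eq:hermite} gives $\E\la\sigma_i\tau_i\ra_t\ge e^{-tr}c^2/4$.
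\end{proof}

\section{Proof of Theorem \ref{thm:regular}}\label{sec:regular}

We condition on the magnitudes $w$ and write $\E_\xi$ for expectation over the signs. Constants $C$ depend only on $\kappa$. We first show that the edges meeting a small vertex set carry little information about $\sigma$. We then show that low-degree correlations would require such information.

\subsection{Information Carried by a Set of Edges}

Let $\KL$ denote relative entropy. For $F\subseteq E$, set
\[
\cI(F)=\inf_Q\E_\xi\KL(G_\beta\,\|\,Q),
\]
where $Q$ ranges over probability measures on $\{\pm1\}^N$ that may depend on $w$ and $(\xi_e)_{e\notin F}$. This is the conditional mutual information of $\sigma$ and $(\xi_e)_{e\in F}$. It is nondecreasing in $F$, and taking $Q$ uniform shows $\cI(F)\le N\log2$. Averaging $Q$ over the signs in $F'$ shows that
\begin{equation}\label{eq:addedges}
\cI(F\cup F')\le\cI(F)+|F'|\log2 .
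\end{equation}

\begin{lemma}\label{lem:transport}
If $y=(y_e)_{e\in F}$ is a function of $\sigma$, $w$ and $(\xi_e)_{e\notin F}$, then
\[
\E_\xi\Bigl\la\sum_{e\in F}\xi_ey_e\Bigr\ra\le\sqrt{2\,\cI(F)\,\E_\xi\la|y|^2\ra}.
\]
In particular, at any temperature and for coefficients $c_e$ depending only on $w$,
\begin{equation}\label{eq:linear}
\E_\xi\Bigl\la\sum_ec_e\xi_e\sigma_e\Bigr\ra\le\Bigl(2N\sum_ec_e^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$, let $f=s\sum_{e\in F}\xi_ey_e-s^2|y|^2/2$. The entropy inequality gives $\la f\ra\le\KL(G_\beta\|Q)+\log\sum_\sigma Q(\sigma)e^{f}$. By Jensen's inequality and $\cosh x\le e^{x^2/2}$, the last term has nonpositive expectation over the signs in $F$. Thus $\E_\xi\la f\ra\le\cI(F)$, and we optimize over $s$. For \eqref{eq:linear}, take $F=E$ and $y_e=c_e\sigma_e$.
\end{proof}

In the next two lemmas $b$ is an auxiliary inverse temperature, and
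\[
u_e=\tanh(bw_e),\qquad W_v=\sum_{e\ni v}u_e^2 .
\]
Then $\E W_v=\Lambda_v(b)$ and $\operatorname{Var}W_v\le\Lambda_v(b)$. We write $\Ent$ for Shannon entropy.

\begin{lemma}\label{lem:entropy}
If $\Lambda(b)=M\ge2\kappa$, then $\E\Ent(G_b)\le CNM^{-1/6}$.
\end{lemma}

\begin{proof}
All Gibbs averages in this proof are at $b$. Let $\delta_e=\E_\xi(1-\la\sigma_e\ra^2)$, and let $z$ be the Gibbs average of $\sigma_e$ with the edge $e$ deleted. Then $\la\sigma_e\ra=(z+\xi_eu_e)/(1+\xi_eu_ez)$. Averaging over $\xi_e$ gives
\[
\E_{\xi_e}[\xi_e\la\sigma_e\ra]=\frac{u_e(1-z^2)}{1-u_e^2z^2},\qquad
\E_{\xi_e}[1-\la\sigma_e\ra^2]=\frac{(1-z^2)(1-u_e^2)(1+u_e^2z^2)}{(1-u_e^2z^2)^2}\le\frac{2(1-z^2)}{1-u_e^2z^2}.
\]
So $u_e^2\delta_e\le2u_e\E_\xi[\xi_e\la\sigma_e\ra]$. By \eqref{eq:linear} and $\E\sum_eu_e^2\le NM/2$,
\begin{equation}\label{eq:soft}
\E\sum_eu_e^2\delta_e\le2N\sqrt M .
\end{equation}

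Put $\eta=M^{-1/3}$, and call $e$ \emph{stiff} if $\delta_e\le\eta$. This property depends only on $w$. Let $n_v$ be the number of stiff edges at $v$. A sign with mean $x$ has entropy at most $\sqrt{1-x^2}$, so for a stiff edge the expected entropy of $\sigma_e$ is at most $\sqrt\eta$. Reveal the spins in a uniformly random order. Since the graph is simple, $v$ precedes all its stiff neighbors with probability $1/(n_v+1)$. Otherwise $\sigma_v$ is determined by an earlier spin and by $\sigma_e$ for a stiff edge $e$. The chain rule yields
\[
\E_\xi\Ent(G_b)\le N\sqrt\eta+\sum_v\frac1{n_v+1}.
\]
By \eqref{eq:balanced}, $\Lambda_v(b)\ge m:=M/(2\kappa)$ for all $v$. Also $n_v\ge W_v-\eta^{-1}\sum_{e\ni v}u_e^2\delta_e$. Chebyshev's inequality gives $\p(W_v<m/2)\le4/m$. Markov's inequality and \eqref{eq:soft} then give
\[
\sum_v\p(n_v<m/4)\le\frac{4N}m+\frac{16N\sqrt M}{\eta m}\le CNM^{-1/6}.
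\]
Since $\E(n_v+1)^{-1}\le4/m+\p(n_v<m/4)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:info}
Let $U\subseteq[N]$ be a function of $w$ with $|U|\le\eps N$, and let $E(U)$ be the set of edges meeting $U$. For every $\beta$, we have $\E\,\cI(E(U))\le C\eps^{1/16}N$.
\end{lemma}

\begin{proof}
Set $M=\eps^{-3/8}$. We may assume $M\ge2\kappa$, since $\cI\le N\log2$. If $\Lambda(\beta)\le M$, let $b=\beta$. Otherwise choose $b<\beta$ with $\Lambda(b)=M$, by continuity. In the second case, monotonicity of the mean energy in the inverse temperature gives
\[
\KL(G_\beta\|G_b)\le\log\sum_\sigma e^{bH_J(\sigma)}-b\sum_\sigma G_\beta(\sigma)H_J(\sigma)\le\Ent(G_b).
\]
By Lemma \ref{lem:entropy}, in both cases
\begin{equation}\label{eq:KL}
\E\KL(G_\beta\|G_b)\le C\eps^{1/16}N .
\end{equation}

Let $Z=\sum_{e\in E(U)}u_e^2$. Since $\E W_v^2\le2M^2$,
\[
\E Z\le\E\Bigl(\eps N\sum_vW_v^2\Bigr)^{1/2}\le\sqrt2\,\eps^{1/8}N .
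\]
Split $E(U)$ into $F_0=\{e:bw_e\le1\}$ and $F_1=\{e:bw_e>1\}$. As $\tanh^2 1>1/2$, we have $|F_1|\le2Z$ and $\sum_{e\in F_0}b^2w_e^2\le2Z$. Let $Q$ be the Gibbs measure at $b$ with the edges of $F_0$ deleted, and put $f(\sigma)=b\sum_{e\in F_0}J_e\sigma_e$. Then $\log(G_b/Q)=f-\log\sum_\sigma Q(\sigma)e^{f(\sigma)}$. By Jensen's inequality, the last logarithm has nonnegative expectation over the signs in $F_0$. Using \eqref{eq:linear} at $\beta$, we obtain
\[
\cI(F_0)\le\E_\xi\KL(G_\beta\|G_b)+\E_\xi\la f\ra\le\E_\xi\KL(G_\beta\|G_b)+2\sqrt{NZ}.
\]
Add $2Z$ for $F_1$ by \eqref{eq:addedges}, take the expectation over $w$, and use \eqref{eq:KL}.
\end{proof}

\subsection{The Low-degree Coefficients}

Fix a vertex $i$, and set
\[
k=\lfloor\tfrac17\log\log N\rfloor,\qquad q=\lceil\log N\rceil,\qquad K_l=\exp\bigl(32^l\sqrt{\log N}\bigr)\quad(0\le l\le k).
\]
Note that $1\le K_l\le N$. Let $\cA$ be the family of sets $A$ such that $|A|\le k$ and $\partial A=\{i,j\}$ for some $j\ne i$. For such $A$, write $a(A)=\hat\phi_{ij}(A)$, and fix a simple path in $A$ from $j$ to $i$. Denote its vertices by $x_0=j,x_1,\dots$ and its edges by $e_r=\{x_{r-1},x_r\}$. Define
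\[
\pi(v)=\sum_{A\in\cA}a(A)^2\,\mathbf 1_{\{v\text{ lies on the path of }A\}},\qquad U_l=\{i\}\cup\{v:\pi(v)>K_l\}.
\]
By Parseval's identity, the sets with a given $j$ have total weight $\sum a(A)^2\le1$. Hence $\sum_v\pi(v)\le(k+1)N$, and
\begin{equation}\label{eq:Ul}
|U_l|\le(k+2)N/K_l .
\end{equation}
Let $\cA_l$ consist of those $A$ for which $l$ is the first index $r\ge1$ with $x_r\in U_r$. Every path ends at $i$, so $\cA_1,\dots,\cA_k$ partition $\cA$.

\begin{lemma}\label{lem:paths}
For every $w$ and $1\le l\le k$,
\[
\sum_{A\in\cA_l}a(A)^2\le(2k+2)^k\Bigl(6(4q)^kK_{l-1}\,N\,\cI(E(U_l))\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Give each edge an independent uniform color in $\{0,\dots,l\}$ and an independent uniform orientation. Call $A\in\cA_l$ \emph{good} if, for $1\le r\le l$, the edge $e_r$ has color $r$ and points from $x_{r-1}$ to $x_r$, while all other edges of $A$ have color $0$. This has probability at least $(2k+2)^{-k}$. We fix a choice for which the good sets carry at least this fraction of $\sum_{\cA_l}a(A)^2$.

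Let $F$ be the set of edges of color $l$ that meet $U_l$. Define a matrix with rows $j\in[N]$ and columns $e\in F$ by
\[
\Gamma_{j,e}=\sum_{A\text{ good}:\ x_0=j,\ e_l=e}a(A)\,\xi_{A\setminus\{e\}} .
\]
It does not depend on the signs in $F$. Lemma \ref{lem:transport}, with $y_e=\sigma_i\sum_j\sigma_j\Gamma_{j,e}$, gives
\begin{equation}\label{eq:good}
\sum_{A\text{ good}}a(A)^2=\E_\xi\Bigl\la\sum_{e\in F}\xi_ey_e\Bigr\ra\le\sqrt{2\,\cI(E(U_l))\,N\,\E_\xi\|\Gamma\|_{\rm op}^2}.
\end{equation}

The matrix $\Gamma$ is linear in the signs of each color $1,\dots,l-1$. Let $T(j,e_1,\dots,e_l)$ be the coefficient of $\xi_{e_1}\cdots\xi_{e_{l-1}}$ in $\Gamma_{j,e_l}$. It is a polynomial of degree at most $k-l$ in the signs of color $0$. For $P\subseteq\{1,\dots,l-1\}$, let $T^P$ be the array $T$ viewed as a matrix, with row index $(j,(e_r)_{r\in P})$ and with the remaining edges as column index. Applying \eqref{eq:nck} to one color at a time gives
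\[
\E_\xi\|\Gamma\|_{S_{2q}}^{2q}\le(2q)^{q(l-1)}\sum_P\E_\xi\|T^P\|_{S_{2q}}^{2q}.
\]

Let $s$ be the smallest element of $\{1,\dots,l\}\setminus P$. For a nonzero entry of $T^P$, the vertex $x_{s-1}$ can be read from the column index, as the tail of $e_s$. It can also be read from the row index, as $j$ if $s=1$ and as the head of $e_{s-1}$ otherwise. Thus $T^P$ is block diagonal, with blocks $B_v$ indexed by $v=x_{s-1}$, and
\[
\E_\xi\|B_v\|_F^2=\sum_{A\text{ good}:\ x_{s-1}=v}a(A)^2\le K_{l-1}.
\]
Indeed, for $s=1$ the sum is at most $1$. For $s\ge2$ it vanishes unless $v\notin U_{s-1}$, and then it is at most $\pi(v)\le K_{s-1}$.

Now use $\|T^P\|_{S_{2q}}^{2q}\le\sum_v\|B_v\|_F^{2q}$ and \eqref{eq:hyper} to get $\E_\xi\|\Gamma\|_{S_{2q}}^{2q}\le2^kN(2q)^{qk}K_{l-1}^q$. Since $N^{1/q}\le3$, this implies $\E_\xi\|\Gamma\|_{\rm op}^2\le3(4q)^kK_{l-1}$. Insert this bound into \eqref{eq:good}.
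\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:regular}]
Take the expectation over $w$ in Lemma \ref{lem:paths}, and use Jensen's inequality, Lemma \ref{lem:info} and \eqref{eq:Ul}. Since $K_l^{1/16}=K_{l-1}^2$,
\[
\frac1N\,\E\sum_{A\in\cA}a(A)^2\le C(k+2)(2k+2)^k(4q)^{k/2}\sum_{l=1}^kK_{l-1}^{-1/2}\le Ce^{-\sqrt{\log N}/3}.
\]
The last step holds because $K_{l-1}\ge e^{\sqrt{\log N}}$, while the other factors are $\exp(O((\log\log N)^2))$. By Lemmas \ref{lem:spectral} and \ref{lem:gauge},
\[
\frac1N\sum_j\E\,\phi_{ij}(J)\phi_{ij}(J(t))\le\frac1N+\frac1N\,\E\sum_{A\in\cA}a(A)^2+e^{-t(k+1)}.
\]
Finally $e^{-t(k+1)}\le(\log N)^{-t/7}$, and we average over $i$.
\end{proof}

\section{Proof of Theorem \ref{thm:transitive}}

Let $k=\lfloor\frac1{10}\log N\rfloor$. Let $\Phi$ be the symmetric matrix with zero diagonal and entries $\Phi_{ij}=\sum_{|n|\le k}\tilde\phi_{ij}(n)h_n(g)$, and put $a^2=\E\|\Phi\|_F^2$. By \eqref{eq:R} and \eqref{eq:hermite},
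\begin{equation}\label{eq:trans}
\E\la R^2\ra_t\le\frac1N+\frac{a^2}{N^2}+N^{-t/10}.
\end{equation}
Orthogonality gives
\begin{equation}\label{eq:trace}
a^2=\E\la\sigma^{\mathsf T}\Phi\sigma\ra\le N\,\E\|\Phi\|_{\rm op}\le N(\E\tr\Phi^4)^{1/4}.
\end{equation}

Expand $\E\tr\Phi^4$ over vertices $i_1,\dots,i_4$, with $i_5=i_1$, and multi-indices $n^1,\dots,n^4$, where $n^r$ comes from the entry $(i_r,i_{r+1})$. Let $V_r$ be the set of vertices covered by $E(n^r)$. The expectation $\E h_{n^1}h_{n^2}h_{n^3}h_{n^4}$ is nonnegative, by the diagram formula \cite{Janson}. It vanishes if some hyperedge lies in exactly one of the sets $E(n^r)$.

We claim that in every nonzero term, some vertex lies in at least three of $V_1,\dots,V_4$. Suppose not. As $G$ is even, Lemma \ref{lem:gauge} and \eqref{eq:dichotomy} show that $E(n^r)$ connects $i_r$ to $i_{r+1}$. Follow a path in $E(n^1)$ from $i_1\in V_1\cap V_4$ to $i_2$. If the current vertex is in $V_1\cap V_4$, it is in neither $V_2$ nor $V_3$. The next hyperedge must then also belong to $E(n^4)$, so the next vertex is again in $V_1\cap V_4$. Hence $i_2\in V_1\cap V_2\cap V_4$, a contradiction.

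Let $\Psi$ be obtained from $\Phi$ by replacing each $\tilde\phi_{ij}(n)$ with its absolute value. Let $\Psi_v$ keep only the terms for which $E(n)$ covers $v$. Then $\E\|\Psi\|_F^2=a^2$. Each $E(n)$ covers at most $\Delta k$ vertices, so transitivity gives $\E\|\Psi_v\|_F^2\le\Delta ka^2/N$. By the claim, cyclicity of the trace, H\"older's inequality and \eqref{eq:hyper},
\[
\E\tr\Phi^4\le4\sum_v\E\tr(\Psi_v^3\Psi)\le4\sum_v\E\bigl[\|\Psi_v\|_F^3\|\Psi\|_F\bigr]\le4N\,9^k\Bigl(\frac{\Delta k}N\Bigr)^{3/2}a^4 .
\]
With \eqref{eq:trace}, this yields $a^2/N^2\le2\cdot3^k(\Delta k)^{3/4}N^{-1/4}$. Since $3^k\le N^{0.11}$, the right side is at most $CN^{-1/8}$. The theorem follows from \eqref{eq:trans}.\qed

\section{Proof of Theorem \ref{thm:diluted}}

We may assume that $N$ is large. Let $L=\min\{|A|:A\subseteq E,\ \partial A=\{1,2\}\}$. Applying Lemmas \ref{lem:spectral} and \ref{lem:gauge} conditionally on the hypergraph gives
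\[
\E\la R^2\ra_t\le\frac1N+\E e^{-tL}.
\]
We bound the law of $L$ by a first moment computation. Put $\alpha_p'=\alpha_pN^p/(p!\binom Np)=\alpha_p(1+O(1/N))$ and $\gamma'=2\alpha_2'$. A given $p$-set is present with probability $p!\,\alpha_p'N^{1-p}$.

Suppose $|A|=k\le N$ and $\partial A=\{1,2\}$. Order the hyperedges of $A$, with sizes $p_1,\dots,p_k$, and order the vertices within each. This gives a word of length $n=\sum_rp_r=2k+s$. After we append the letters $1$ and $2$, its positions can be matched in pairs that carry equal letters. So $s$ is even, and the number of such words is at most
\[
(n+1)!!\,N^{n/2-1}\le(2k+1)!!\,(2\Delta k)^{s/2}N^{n/2-1}.
\]
We also have $(2k+1)!!/k!\le2^k(k+1)$. Hence the expected number of such sets $A\subseteq E$ that contain a hyperedge of size at least $3$ is at most
\[
\frac{k+1}N\bigl((\gamma'+\delta_k)^k-\gamma'^k\bigr),\qquad\delta_k=2\sum_{p\ge3}\alpha_p'\Bigl(\frac{2\Delta k}N\Bigr)^{(p-2)/2}\le C\sqrt{k/N}.
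\]
A smallest set $A$ that consists only of pairs is a path from $1$ to $2$. The expected number of such paths of length $k$ is at most $\gamma'^k/N$. Therefore
\begin{equation}\label{eq:L}
\p(L=k)\le\frac1N\Bigl(\gamma'^k+k(k+1)\delta_k(\gamma'+\delta_k)^{k-1}\Bigr).
\end{equation}

If $\gamma<1$, choose $c>0$ so that $\gamma'+\delta_k\le(1+\gamma)/2$ for all $k\le cN$. Then \eqref{eq:L} gives $\p(L\le cN)\le C/N$, and so $\E e^{-tL}\le C/N+e^{-ctN}$.

If $\gamma\ge1$, then \eqref{eq:L} gives $\p(L=k)\le C\gamma^k/N$ for $k\le N^{1/5}$. For any $K\le N^{1/5}$, it follows that
\[
\E e^{-tL}\le\frac CN\sum_{1\le k\le K}(\gamma e^{-t})^k+e^{-tK}.
\]
For $\gamma=1$, take $K=N^{1/5}$ and use $e^{-x}\le120x^{-5}$. For $\gamma>1$, take $K=\log N/\log\gamma$. The largest term of the sum is then at most $N^{\max(0,1-t/\log\gamma)}$, and the sum is at most $\min(K,1+|t-\log\gamma|^{-1})$ times this bound. This proves all three estimates.\qed

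\section{Proof of Theorem \ref{thm:levy}}

The diagonal terms do not affect the Gibbs measure. So this is a model with $\Delta=2$ on the complete graph with each edge doubled, and $m_t=0$. Karamata's theorem \cite{BGT} gives, as $x\to\infty$,
\[
\E\min(1,X^2/x^2)=\frac2{x^2}\int_0^xy\,\p(|X|>y)\,dy\sim\frac2{2-\alpha}\,\p(|X|>x).
\]
Since $\p(|X|>a_N)\le1/N$,
\[
\Lambda(\beta)\le2N(1+\beta^2)\,\E\min(1,X^2/a_N^2)\le C(1+\beta^2).
\]
The first assertion now follows from Theorem \ref{thm:main}.

The model is transitive, so Theorem \ref{thm:transitive} applies to the continuous perturbation. For a general $t$-perturbation, merge each pair of parallel edges into the single coupling $(X_{ij}+X_{ji})/a_N$. These couplings are i.i.d.\ and symmetric, so the merged model is $1$-balanced. By \eqref{eq:tensor}, they still satisfy \eqref{eq:maxcorr}. Theorem \ref{thm:regular} completes the proof.\qed

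\end{document}
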